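\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Perfect matchings and switches in regular bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-switch replaces at most $k$ edges of a perfect matching. Kang and Legrand-Duchesne conjectured that $k$-switches connect all perfect matchings of a $d$-regular bipartite graph on $2n$ vertices whenever $d>2n/(k+1)$. We prove this for every $k$ and all sufficiently large $n$. We also show that $O(n)$ switches suffice and that the switch chain mixes in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

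Let $G$ be a simple bipartite graph with $n$ vertices in each part. A perfect matching of $G$ is a set of disjoint edges covering all vertices. A \emph{$k$-switch} turns one perfect matching into another by removing at most $k$ edges and inserting the same number of new ones. The perfect matchings and the $k$-switches are the vertices and the edges of the \emph{switch graph} $\HH_k(G)$. The random walk on $\HH_2(G)$ was introduced in \cite{DGH}; see also \cite{DJM}.

Kang and Legrand-Duchesne \cite{KL} studied the least minimum degree of $G$ which forces $\HH_k(G)$ to be connected. It equals $\lfloor 2n/3\rfloor+1$ for $k=2$ and $\lfloor n/2\rfloor+1$ for $k=3$, and it is $n/2-O(k)$ for $k\geq4$. So longer switches hardly help. For regular graphs they expected a different answer. They observed that a blow-up of the cycle of length $2k+2$ is regular of degree $2n/(k+1)$ and has a disconnected $k$-switch graph, and they conjectured that no regular bipartite graph of larger degree has this property \cite[Section 7.1]{KL}. For $k=2,3$ this follows from their theorems on minimum degree. For $k\geq4$ we know of no earlier result for degrees below $n/2$.

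We prove the conjecture for every $k$ and all $n\geq n_0(k)$. It is enough that $G$ contain a \emph{$d$-factor}, that is, a spanning $d$-regular subgraph, with $d>2n/(k+1)$. Under this assumption $\HH_k(G)$ is connected, its diameter is $O(n)$, and the random walk on it mixes in polynomial time (Theorem~\ref{main} and Corollary~\ref{mixing}). The bound on $d$ is exact. The number $n_0(k)$ comes from a compactness argument, and we do not settle the conjecture for $n<n_0(k)$. For arbitrary $n$ and $d$ we give a short proof that $\HH_k(G)$ is connected when $k\geq 6n/d+2$.

Even the existence of a single switch is a question about short cycles in digraphs, related in \cite{KL} to the Caccetta--H\"aggkvist conjecture. Chv\'atal and Szemer\'edi \cite{CS} proved that a digraph with $n$ vertices and minimum out-degree $r\geq1$ has a directed cycle of length at most $2n/(r+1)$; a version for non-uniform degrees is given in \cite{ABCGZ}. We need and prove a version with weights on the vertices: the girth of a digraph without sinks is at most twice its fractional domination number.

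The main argument has two parts. First we divide $G$ into dense clusters and treat each cluster as a single point. In the resulting network, every change of a matching along a cycle decomposes into changes along so-called lean cycles. This is where regularity is essential. Then we realize the latter changes by actual switches, using a random sample of the graph. In the sample every finite configuration has many disjoint copies, and switches in disjoint copies commute. Together with the weighted theorem on girth, this allows us to bring any edge of the sample into the matching.

Section~\ref{prelim} contains the elementary facts on switches and the bound $6n/d+2$. Section~\ref{digraphs} treats weighted digraphs. We study the cluster network in Section~\ref{network} and the sample graph in Section~\ref{sample}. The main results are proved in Section~\ref{final}.

\section{Preliminaries on matchings and switches}\label{prelim}

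Throughout, $G$ has parts $A,B$ of size $n$. Their elements are called \emph{$A$-vertices} and \emph{$B$-vertices}. Paths and cycles have no repeated vertices, and $\sd$ denotes the symmetric difference.

\subsection{Flips}
The \emph{size} of a cycle in a bipartite graph is half its length. Given a perfect matching $M$, direct the edges of $M$ from $B$ to $A$ and all other edges from $A$ to $B$. The directed cycles are called \emph{alternating}. If $C$ is alternating, then $M\sd C$ is a perfect matching, obtained by the \emph{flip along $C$}. A flip along a cycle of size at most $k$ is a $k$-switch. Any two perfect matchings differ by disjoint alternating cycles. Flips along disjoint cycles can be made independently and in any order; they span the cubes of the dimer complex of \cite{Tu}.

\subsection{Augmenting paths}
The following lemma is a form of Soares's bound on the diameter of a regular digraph \cite{So}.

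\begin{lemma}\label{augment}
If $G$ has a $d$-factor with $d\geq1$, then every matching $X$ missing exactly two vertices differs from some perfect matching in at most $6n/d+1$ edges.
\end{lemma}

\begin{proof}
Let $a\in A$ and $b\in B$ be the missed vertices. Neighbours and edge counts $e(\cdot,\cdot)$ refer to the $d$-factor. Put $A_0=\{a\}$. Let $B_i$ consist of the neighbours of $A_{i-1}$ outside $Q=B_1\cup\dots\cup B_{i-1}$, and if $b\notin B_i$, let $A_i$ consist of their partners in $X$. The set $P=A_0\cup\dots\cup A_{i-1}$ has $|Q|+1$ elements, so regularity gives
$$e(A_{i-1},B_i)=e(A\setminus P,Q)+d.$$
Hence $B_i\neq\emptyset$, and the process ends with $b\in B_{t+1}$ for some $t\geq0$. For $1\leq i\leq t$ the same equality gives $e(A_i,Q)\leq|A_{i-1}||A_i|$. Counting the edges at $A_i$, we obtain
$$d\leq |A_{i-1}|+|B_i|+|B_{i+1}|.$$
Thus $td\leq3n$. By construction, $X$ has an augmenting path with $2t+1$ edges.
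\end{proof}

\subsection{Unwinding}\label{unwinding}
We recall a construction from \cite{JS}. Fix an order on $B$. Given perfect matchings $M,M'$, treat the cycles of $M\sd M'$ in the order of their least $B$-vertices. Write such a cycle as $b_1a_1\dots b_ra_r$, where $b_1$ is least and $a_ib_i\in M$. Remove $a_1b_1$, then replace $a_{i+1}b_{i+1}$ by $a_ib_{i+1}$ for $i=1,\dots,r-1$, and finally insert $a_rb_1$. This yields matchings $M=X_0,X_1,\dots,X_s=M'$ with $s\leq2n$. Each misses at most two vertices, and consecutive ones differ in at most two edges. Replace each non-perfect $X_i$ by a perfect matching provided by Lemma~\ref{augment}. Consecutive terms now differ in at most $12n/d+4$ edges, and we obtain the following.

\begin{theor}\label{rough}
If $G$ has a $d$-factor and $k\geq6n/d+2$, then $\HH_k(G)$ is connected and has diameter at most $2n$.
\end{theor}

\subsection{Admissible cycles}\label{admissible}
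Fix $k\geq2$ and put $\eta=(k+1)^{-2}$. A set of $k+1$ vertices in $A$ is \emph{thin} if at most $\eta n$ vertices of $B$ have three or more neighbours in it. A cycle is \emph{admissible} if either its size is at most $k$, or its size is $k+1$ and its $A$-vertices form a thin set.

\begin{lemma}\label{thin}
Suppose that $G$ has minimum degree at least $d>2n/(k+1)$ and that $n\geq(k+1)(k+2)$. Then the flip along an admissible alternating cycle is a composition of at most four $k$-switches. For $k=2,3$ the same holds for every alternating cycle of size $k+1$.
\end{lemma}

\begin{proof}
Let $C$ be alternating for $M$ and of size $r=k+1$. A chord splits the flip along $C$ into two flips along shorter cycles. So assume that $C$ has no chords.

Suppose that a directed path of length $\ell$ leads from an $A$-vertex $v$ of $C$ to an $A$-vertex $a\notin C$ and meets $C$ only in $v$. Let $u_1,\dots,u_j$ be neighbours of $a$ on $C$, listed along $C$ starting from $v$. The vertices $v,u_1,\dots,u_j$ cut $C$ into arcs of lengths $\ell_0,\dots,\ell_j$. Let $C_i$ be the directed cycle formed by the path, the edge $au_i$, and the arc of $C$ from $u_i$ to $v$. Consecutive matchings in the sequence
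$$M\sd C,\ M\sd C_1,\ \dots,\ M\sd C_j,\ M$$
differ by cycles of lengths
\begin{equation}\label{faces}
\ell_0+\ell+1,\quad \ell_1+2,\quad\dots,\quad \ell_{j-1}+2,\quad \ell_j+\ell+1.
\end{equation}
The same holds with $A,B$ exchanged and all directions reversed. It suffices to find such a configuration with $j\leq3$ and all the lengths \eqref{faces} smaller than $2r$.

Let $r\leq4$. At least $2r(d-2)>4(n-r)$ edges join $C$ to the rest of $G$. Hence the ends of some edge of $M$ outside $C$ send at least five edges to $C$. One end has at least three neighbours on $C$ and the other has at least one. We take $j=3$ and $\ell=2$, and use that $\ell_0,\ell_3\leq2r-5$ and $\ell_1,\ell_2\leq2r-4$.

Let $r\geq5$. Since $rd>2n$, some $a\in A$ has three neighbours on $C$. Then $a$ and its partner $b$ lie outside $C$. By thinness and the same inequality, fewer than $(r-2)\eta n<n/r$ vertices of $B$ have at most one neighbour on $C$. As $d>n/r+r+1$, the vertex $b$ has a neighbour $a'\neq a$ outside $C$ whose partner $b'$ has two neighbours $v,v'$ on $C$. Apply \eqref{faces} with $j=3$ and $\ell=4$ to the path $vb'a'ba$. This succeeds unless the three chosen neighbours of $a$ are consecutive $B$-vertices of $C$ and $v$ is at distance $3$ along $C$ from the middle one, $u$. If it fails for both $v$ and $v'$, apply the reversed version to the path $b'a'bau$ and the neighbours $v,v'$ of $b'$. The lengths are then $8$, $2r-4$, $8$.
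\end{proof}

\subsection{Example}\label{example}
We recall from \cite{KL} why the bound on $d$ cannot be lowered. Replace each vertex of a cycle of length $2k+2$ by a set of $s$ vertices and each edge by a complete bipartite graph. Here $n=(k+1)s$ and $d=2s=2n/(k+1)$. A cycle of size at most $k$ does not wind around the original cycle. Therefore $k$-switches preserve the number of matching edges between two consecutive sets. This number takes both values $0$ and $s$.

\section{Short cycles in weighted digraphs}\label{digraphs}

\subsection{Weighted digraphs}
For a vertex $v$ of a digraph, $N^+[v]$ denotes the set formed by $v$ and its out-neighbours. By a \emph{weighted digraph} we mean a finite non-empty digraph without loops and sinks, together with a function $y\geq0$ on the vertices such that $y(N^+[v])\geq1$ for all $v$. Here $y(S)=\sum_{v\in S}y(v)$. The total weight is denoted by $Y$.

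\begin{theor}\label{weighted}
If a weighted digraph has no directed cycle of length less than $g$, then $Y\geq g/2$.
\end{theor}

For constant $y$ this is the theorem of \cite{CS}. Our proof compares outgoing and incoming balls, a method familiar from work on the Caccetta--H\"aggkvist conjecture, see \cite{Sh}.

\subsection{Layers}
Theorem~\ref{weighted} is obvious for $g\leq2$. Consider a weighted digraph with no directed cycle of length less than $g\geq3$. Put $t=\lfloor g/2\rfloor$ and $T=\lceil g/2\rceil$. Given a vertex $v$, let $L_i$ be the set of vertices at directed distance $i$ from $v$, and set
$$w_i=y(L_i),\qquad s_i=w_i+w_{i+1},\qquad \Psi(v)=\sum_{0\leq i<t}s_i+\sum_{0\leq i<T}s_i.$$
Clearly $s_0\geq1$. Also $s_1\geq1$, because $N^+[x]\subset L_1\cup L_2$ for $x\in L_1$.

If $i+j=g-1$, then the outgoing ball of radius $i$ and the incoming ball of radius $j$ at $v$ meet only in $v$. When $v$ is averaged with weights $y(v)$, the incoming and outgoing balls of radius $j$ have the same mean weight. Adding the resulting inequalities for $(i,j)=(t-1,T)$ and $(i,j)=(t,T-1)$, we obtain
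\begin{equation}\label{average}
\sum_v y(v)\Psi(v)\leq2Y^2.
\end{equation}
Thus Theorem~\ref{weighted} follows from the next lemma by induction on the number of vertices.

\begin{lemma}\label{layers}
Assume Theorem~\ref{weighted} for digraphs with fewer vertices. Then $\Psi(v)\geq g$ for all $v$. If $\Psi(v)=g+\varepsilon$ with $\varepsilon<1/(2g+2)$, then $s_i\leq1+(g+1)\varepsilon$ for all $i<T$.
\end{lemma}

\begin{proof}
Write $\Psi(v)=g+\varepsilon$, where we may assume that $\varepsilon<1/(2g+2)$. Consider an index $i<T$ with $s_i<1$. Then $2\leq i\leq t$, and
\begin{equation}\label{lower}
\Psi(v)\geq4(w_1+\dots+w_{i-1})+3w_i+w_{i+1}.
\end{equation}
No arc leads from $L_1\cup\dots\cup L_i$ to $v$. Since $s_i<1$, every vertex of $L_i$ has an out-neighbour in $W=L_1\cup\dots\cup L_{i-1}$.

Suppose that $w_{i+1}<1/2$. Then $W\cup L_i$ with the weights $y/(1-w_{i+1})$ is a weighted digraph, so $2y(W\cup L_i)\geq g(1-w_{i+1})$. By \eqref{lower},
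$$\Psi(v)\geq2g(1-w_{i+1})+2w_{i+1}-s_i\geq g+1-s_i.$$
Hence $0<1-s_i\leq\varepsilon$. We say that such an $i$ is of the first kind.

Suppose that $w_{i+1}\geq1/2$, so that $w_i<1/2$. Every $x\in W$ satisfies $y(N^+[x]\cap W)\geq1-w_i$. The sinks of the digraph induced on $W$ lie in $L_{i-1}$ and have weight at least $1-w_i$. From each sink, a path of length $2$ leads through $L_i$ to another vertex of $W$. If there is at most one sink, we add the corresponding arc and obtain a weighted digraph on $W$, with weights $y/(1-w_i)$ and no directed cycle of length less than $g-1$. Then
$$\Psi(v)\geq2(g-1)(1-w_i)+3w_i+1/2\geq g+1,$$
which is impossible. So there are two sinks, $w_{i-1}\geq2-2w_i$, and $s_{i-1}+s_i\geq5/2$. We say that such an $i$ is of the second kind.

Now $\varepsilon=\sum_{i<T}c_i(s_i-1)$, where the $c_i\in\{1,2\}$ are non-increasing and have sum $g$. An index $i$ of the second kind contributes, together with $i-1$, at least $1/2$. These pairs are disjoint since $s_{i-1}>1$. If $\varepsilon<0$, there are no indices of the first kind and the sum is non-negative, a contradiction. So $\varepsilon\geq0$, and the indices of the first kind contribute at least $-g\varepsilon$. As $1/2-g\varepsilon>\varepsilon$, there are no indices of the second kind, and every term is at most $(g+1)\varepsilon$.
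\end{proof}

\subsection{The case of near equality}

\begin{lemma}\label{stable}
Let $g\geq4$. Consider a sequence of weighted digraphs without directed cycles of length less than $g$, whose total weights tend to $g/2$. Along a subsequence, they contain directed cycles of length $g$ and of weight $g/2-o(1)$.
\end{lemma}

\begin{proof}
By \eqref{average} and Lemma~\ref{layers}, we have $\Psi(v)=g+o(1)$ uniformly outside a set of weight $o(1)$. Call the vertices outside this set \emph{tight}. For a tight $v$, both $s_0$ and $s_1$ are $1+o(1)$. Each $x\in L_1$ satisfies $y(L_1\setminus N^+[x])\leq s_1-1$. Multiply by $y(x)$ and sum over $x$. As there are no directed $2$-cycles, we get
$$w_1^2-\sum_{x\in L_1}y(x)^2\leq2w_1(s_1-1).$$
Hence a heaviest out-neighbour $v^+$ of $v$ has weight $w_1-o(1)$, and
$$y(v)+y(v^+)=1+o(1).$$

Suppose that, along a subsequence, the weight of some vertex $v$ has a limit $\lambda\in(0,1)$. Then $v,v^+,v^{++},\dots$ are tight, with limit weights $\lambda,1-\lambda,\lambda,\dots$. We may assume that $\lambda\geq1/2$. The first $g$ of these vertices are distinct and have total weight at least $g/2-o(1)$. So the next one coincides with one of them, necessarily with $v$.

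Otherwise every weight is either $o(1)$ or $1+o(1)$, uniformly. Call a vertex \emph{heavy} in the second case. A tight vertex which is not heavy has a heavy out-neighbour, so heavy vertices exist. For a heavy $v$ we have $w_1=o(1)$ and $w_2=1+o(1)$. We claim that $L_2$ contains a heavy vertex. If not, take a tight $z\in L_2$. The heavy vertex $z^+$ differs from $v$ and so lies in $L_3$. Then $Y\geq3-o(1)$, whence $g\geq6$, and $s_2\geq2-o(1)$ contradicts Lemma~\ref{layers}. The claim yields a closed directed walk of length $2h$ through $h$ distinct heavy vertices, where $h\leq g/2$. It must be a cycle of length $g$.
\end{proof}

\section{The cluster network}\label{network}

In this section and the next, $k\geq3$ is fixed. We consider a sequence of bipartite graphs $G=G_\nu$ with $n\to\infty$. Each is equipped with a $d$-factor $R$, where $d>2n/(k+1)$, a perfect matching $M$, and an alternating cycle $C$ whose size is bounded independently of $\nu$. We assume that every edge lies in $R\cup M\cup C$, so that all degrees are $d+O(1)$.

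Fix a non-principal ultrafilter on the indices $\nu$. Limits, the symbols $o(n)$ and $o(n^2)$, and the words ``almost all'' refer to it. By a vertex or an edge we now mean a sequence of vertices or edges of the $G_\nu$, two sequences being identified if they agree for almost all $\nu$. Thus we work in the ultraproduct of the $G_\nu$, where $C$ is a finite cycle. Put
$$\alpha=\lim d/n\geq2/(k+1).$$

\subsection{Clusters}
The edges $x=a_xb_x$ of $M$ are called \emph{nodes}. Draw an arc $x\to y$, possibly a loop, whenever $a_xb_y\in R$. Every node sends and receives exactly $d$ arcs. Hence any set of nodes has equally many incoming and outgoing arcs.

Consider partitions of the nodes into finitely many sets $K$ such that $\mu(K)=\lim|K|/n$ is positive and only $o(n^2)$ arcs join different sets. Counting the arcs inside $K$ gives $\mu(K)\geq\alpha$. We fix such a partition with the largest number of parts and call the parts \emph{clusters}. This is a simple variant of the decomposition into robust components of \cite{KLOS}.

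\begin{lemma}\label{robust}
There are $c>0$ and $\ell\geq1$ such that the following holds for almost all $\nu$. Let $x,y$ be nodes of a cluster $K$ such that $x$ sends at least $\alpha n/2$ arcs to $K$ and $y$ receives at least $\alpha n/2$ arcs from $K$. Then, for some $1\leq j\leq\ell$, there are at least $cn^j$ directed walks in $K$ from $x$ to $y$ with $j$ interior nodes.
\end{lemma}

\begin{proof}
There is $\delta\in(0,1)$ such that every $U\subset K$ with $|U|,|K\setminus U|\geq\alpha n/4$ sends at least $\delta n^2$ arcs to $K\setminus U$. Otherwise some such $U$ would have $o(n^2)$ outgoing arcs, hence $o(n^2)$ incoming arcs, and we could split $K$. For such a $U$, at least $\delta n/2$ nodes of $K\setminus U$ receive at least $\delta n/2$ arcs from $U$.

Start with the out-neighbours of $x$ in $K$ and repeatedly add these nodes. After at most $2/\delta$ steps the set misses fewer than $\alpha n/4$ nodes of $K$, so it contains at least $\alpha n/4$ in-neighbours of $y$. Give a walk with $j$ interior nodes the weight $n^{-j}$. By induction, a node present after $i$ steps is reached from $x$ by walks with at most $i$ interior nodes and total weight at least $(\delta/2)^i$. The lemma follows.
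\end{proof}

For a vertex $v$, let $\mu(v,K)$ be the limit of $1/n$ times the number of nodes of $K$ containing a neighbour of $v$. Then $\sum_K\mu(v,K)=\alpha$. We say that $v$ is \emph{attached} to $K$ if $\mu(v,K)>0$.

\subsection{States}\label{states}
The \emph{network} is the digraph whose points are the vertices and the clusters. It has an arc $a\to b$ for every edge $ab$, an arc $a\to K$ if $a$ is attached to $K$, and an arc $K\to b$ if $b$ is attached to $K$. Here and below the letters $a,b$ denote $A$-vertices and $B$-vertices, respectively.

A \emph{state} is a set $\sigma$ of arcs of the network, with $\sigma\sd M$ finite, such that every vertex meets exactly one arc of $\sigma$ and every cluster has equally many incoming and outgoing arcs in $\sigma$. We write $\sigma(v)$ for the other end of the arc at $v$. Reversing the arcs of $\sigma$ in the network gives the \emph{residual digraph} of $\sigma$. For a cycle $Z$ in the underlying graph of the network, $\sigma\sd Z$ is a state if and only if $Z$ is directed in the residual digraph. In this case $\sigma(v)$ is a neighbour of $v$ on $Z$ for every vertex $v$ of $Z$.

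The clusters not on a cycle $Z$ are called \emph{outer}. A \emph{shortcut} of $Z$ is an arc $a\to K$ of the network which joins two points of $Z$ but does not belong to $Z$. The cycle $Z$ is \emph{lean} if it has no shortcuts and satisfies at least one of the following conditions:

(a) at most two $A$-vertices of $Z$ are attached to each outer cluster;

(b) the number of $A$-vertices of $Z$ attached to outer clusters is less than twice the number of outer clusters.

\begin{theor}\label{lean}
There is a finite sequence of states from $M$ to $M\sd C$ in which consecutive states differ by a lean cycle.
\end{theor}

The proof occupies the rest of this section.

\subsection{Links}
Fix a state $\sigma$ and a directed cycle $Z$ in its residual digraph. Let $K$ be an outer cluster. A \emph{short link} from $K$ is a residual directed path of one of the forms
$$K\to u,\qquad K\to v\to K',\qquad K\to b\to a\to K',$$
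where $u$ is a $B$-vertex of $Z$, the vertices $v,a,b$ are not on $Z$, and $K'\neq K$ is a cluster. A \emph{long link} is a residual directed path
\begin{equation}\label{long}
K\to b\to a\to b'\to a'\to K'
\end{equation}
with interior outside $Z$, provided that paths of this form from $K$ to $K'$ can be found outside any finite set of vertices. Let $\U$ be the set of outer clusters from which no chain of links leads to $Z$.

\begin{lemma}\label{flux}
If an $A$-vertex $a$ is attached to a cluster in $\U$, then $a\notin Z$. If moreover $\sigma(a)$ is a vertex, then $\sigma(a)$ is attached only to clusters in $\U$.
\end{lemma}

\begin{proof}
Choose a finite set of nodes $X$ which covers $a$ and the vertices of $Z$, contains $M\setminus\sigma$, and meets every path \eqref{long} with $K\in\U$ and $K'\notin\U$. Let $W$ be the union of the clusters in $\U$, and put $\mu(v,W)=\sum_{K\in\U}\mu(v,K)$.

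Among the nodes outside $X$, let $U$ consist of those receiving at least $d/3$ arcs from $W$, and let $U'$ consist of those sending fewer than $d/3$ arcs to the complement of $W$. By the definition of the clusters, $|U\sd W|=o(n)$. A node in $U\setminus U'$ would give a short link leaving $\U$, so $U\subset U'$. By the choice of $X$, all arcs from $U$ end in $U'\cup X$. A node of $U'\setminus U$ sends at least $2d/3-o(n)$ arcs to $U$ and receives at most $d/3+o(n)$ arcs from $U$. Thus every node outside $U\cup X$ sends to $U$ at least as many arcs as it receives from $U$. Consequently $X$ sends to $U$ at most as many arcs as it receives from $U$. Dividing by $n$, we get
\begin{equation}\label{balance}
\sum_{x\in X}\mu(a_x,W)\leq\sum_{x\in X}\mu(b_x,W).
\end{equation}

Let $B_0$ be the set of $B$-vertices of $X$ attached to a cluster in $\U$. No short link leaves $\U$. Therefore each $b\in B_0$ lies outside $Z$, and either $\sigma(b)\in\U$, or $\sigma(b)$ is a vertex outside $Z$ attached only to clusters in $\U$. Likewise, an $A$-vertex $v$ with $\sigma(v)\in\U$ lies outside $Z$ and is attached only to clusters in $\U$. Let $A_0$ consist of the $A$-vertices of these two sorts. They are all covered by $X$, and $|A_0|=|B_0|$ because $\sigma$ is balanced at the clusters. The vertices of $A_0$ contribute $\alpha|A_0|$ to the left side of \eqref{balance}, while the right side is at most $\alpha|B_0|$. Hence $a\in A_0$, and $\mu(b,W)=\alpha$ for all $b\in B_0$. Both claims follow.
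\end{proof}

A \emph{link forest} is a choice of one link from each outer cluster not in $\U$ such that: following the chosen links always leads to $Z$; two chosen links with a common interior vertex coincide from that vertex on; and a chosen long link shares no interior vertex with the others. A cluster $K'\neq K$ is a \emph{descendant} of $K$ if the chosen links lead from $K'$ to $K$.

\begin{lemma}\label{forest}
There is a link forest such that, in each chosen long link \eqref{long}, the vertex $a$ is attached only to $K$ or to descendants of $K$.
\end{lemma}

\begin{proof}
Order the outer clusters not in $\U$ so that each has a link to $Z$ or to an earlier cluster. Go through the short ones among these links in this order, and whenever one meets the interior of an earlier one, continue it along the earlier one. Then choose the long links with interiors disjoint from everything else. So link forests exist. Take one with the fewest long links. Suppose that in \eqref{long} the vertex $a$ is attached to a cluster $K''\neq K$ which is not a descendant of $K$. Since $\sigma(a)=b$ is attached to $K\notin\U$, Lemma~\ref{flux} gives $K''\notin\U$. Replacing the long link by $K\to b\to a\to K''$, we get a link forest with fewer long links, a contradiction.
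\end{proof}

\subsection{Proof of Theorem~\ref{lean}}
Call a cycle \emph{bad} if it is the difference of two states which cannot be joined by a sequence as in the theorem. We show that there are no bad cycles. An $A$-vertex is \emph{free} on a cycle $Z$ if it is attached to just one cluster, and this cluster lies on $Z$ at distance at most $2$ from it along $Z$. Let $\cost(Z)$ be the number of $A$-vertices of $Z$ which are not free.

A shortcut $a\to K$ of a bad cycle $Z=\sigma\sd\sigma'$ is a residual arc for $\sigma$. It splits $Z$ into two shorter cycles, and we can pass from $\sigma$ to $\sigma'$ along these two cycles in turn. So one of them is bad. A vertex free on $Z$ is free on each of the two cycles containing it.

Choose a bad cycle $Z=\sigma\sd\sigma'$ of least cost and, subject to this, of least length. Then $Z$ has no shortcuts. In particular, every free vertex is adjacent on $Z$ to its cluster. Take a link forest as in Lemma~\ref{forest}. A cluster whose link ends on $Z$ is a \emph{root}, and a root together with its descendants is a \emph{tree}. Consider a tree with $t$ clusters, and let $q$ be the number of $A$-vertices of $Z$ attached to at least one of them. We claim that
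\begin{equation}\label{count}
q\leq2\quad\text{if } t=1,\qquad q\leq2t-1\quad\text{if } t\geq2.
\end{equation}
By Lemma~\ref{flux}, no $A$-vertex of $Z$ is attached to a cluster in $\U$. So \eqref{count} implies (a) if all trees have one cluster, and (b) otherwise. Then $Z$ is lean, which is impossible for a bad cycle.

To prove \eqref{count}, assume that $q\geq1$. Let $p$ be the end of the link from the root; it is a cluster or a $B$-vertex. List the $q$ vertices as $v_1,\dots,v_q$ along $Z$, starting from $p$. None of them is free. Choose a cluster $K_i$ of the tree to which $v_i$ is attached, and let $P_i$ be the path from $K_i$ to $p$ along the links. The arc of $Z$ from $p$ to $v_i$, the arc $v_i\to K_i$, and $P_i$ form a residual directed cycle $Z_i$. Consecutive states in the sequence
$$\sigma,\ \sigma\sd Z_1,\ \dots,\ \sigma\sd Z_q,\ \sigma'$$
differ by cycles, and one of these cycles, $Z^*$, is bad. It is of one of two types. An \emph{end cycle} consists of the arc of $Z$ from $p$ to $v_1$ or from $v_q$ to $p$, the corresponding arc $v_i\to K_i$, and the path $P=P_i$. A \emph{middle cycle} consists of the arc of $Z$ from $v_i$ to $v_{i+1}$, the arcs $v_i\to K_i$ and $v_{i+1}\to K_{i+1}$, and the possibly trivial path $P=P_i\sd P_{i+1}$.

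The free vertices of $Z$ lying on $Z^*$ remain free. Let $c$ be the number of $A$-vertices of $P$ which are not free on $Z^*$, and put $e=1$ for an end cycle and $e=2$ for a middle cycle. Then
$$\cost(Z)\leq\cost(Z^*)\leq\cost(Z)-q+e+c,$$
so $q\leq e+c$. Each link contributes at most $2$ to $c$. The link from a cluster $K$ without descendants contributes at most $1$. Indeed, if it is long and its interior meets $P$, then it lies entirely in $P$, and its vertex $a$ is attached only to $K$ and so is free.

A middle cycle does not use the link from the root. Hence $c=0$ if $t=1$ and $c\leq2t-3$ if $t\geq2$, which gives \eqref{count}. For an end cycle we have $c\leq2t-1$ and $q\leq2t$. It remains to exclude the case $t\geq2$, $q=2t$.

In this case $\cost(Z^*)=\cost(Z)$ and $c=2t-1$. So the tree is a chain, $P$ runs through all its links, each link contributes at least $1$ to $c$, and the link from the root contributes $2$. The latter link is long, and its vertex $a$ is not free. By Lemma~\ref{forest}, $a$ is attached to a descendant $K''$ of the root. Split $Z^*$ along the shortcut $a\to K''$. One of the two cycles has all its points on $P$, and its cost is at most $2t-1<q\leq\cost(Z)$. The other omits the link from $K''$, and its cost is less than $\cost(Z^*)$. One of them is bad, contrary to the choice of $Z$. \qed

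\section{The sample graph}\label{sample}

\subsection{Construction}
Fix a sequence of states as in Theorem~\ref{lean} and a finite set of nodes $X$ covering the vertices of all its lean cycles. In $G_\nu$, choose nodes $a_1b_1,a_2b_2,\dots$ independently and uniformly at random. For fixed $m$, the first $m$ of them are distinct and lie outside $X$ with probability tending to $1$. Record the graph induced on these $m$ nodes and $X$, the cluster of each random node, and which sets of $k+1$ of the $A$-vertices are thin. There are finitely many possible records. Their limit probabilities are consistent as $m$ varies, and they define a random countable bipartite graph $\Gamma$ whose law is invariant under finite permutations of the indices. This is the usual exchangeable limit, see \cite{DJ}.

The vertices of $\Gamma$ covered by $X$ are \emph{special}, and the vertices $a_i,b_i$ are \emph{ordinary}. Each index $i$, with its two vertices, belongs to a cluster. The edges $a_ib_i$ are \emph{diagonal}. Together with $X$ they form a perfect matching of $\Gamma$, again denoted by $M$. Let $\Gamma_m$ be the part of $\Gamma$ spanned by $X$ and the indices $1,\dots,m$. Since thin sets are recorded, admissible cycles make sense in $\Gamma$.

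\begin{lemma}\label{properties}
With probability one, $\Gamma$ has the following properties.

(i) For each $m$, the record $\Gamma_m$ occurs in almost all $G_\nu$.

(ii) Ordinary vertices in different clusters are not adjacent. A special vertex has infinitely many ordinary neighbours in each cluster to which it is attached, and none in the others.

(iii) As $m\to\infty$, the proportion of indices $i\leq m$ in a cluster $K$ tends to $\mu(K)$, and every $A$-vertex of $\Gamma_m$ has $(\alpha+o(1))m$ neighbours among $b_1,\dots,b_m$, uniformly.

(iv) For large $m$ and each cluster $K$, the indices $i\leq m$ in $K$ form a strongly connected digraph, where $i\to j$ means that $a_ib_j$ is a non-diagonal edge.

(v) For large $m$, a set of $k+1$ of the $A$-vertices of $\Gamma_m$ is thin provided that at most $\eta m/2$ of the vertices $b_1,\dots,b_m$ have three or more neighbours in it.

(vi) For every finite set of indices $J$ and every $s\geq1$, there are disjoint $s$-element sets $S_i\ni i$, $i\in J$, such that replacing each $i\in J$ by any element of $S_i$ does not change the record on $X\cup J$.
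\end{lemma}

\begin{proof}
Almost surely every $\Gamma_m$ is a record of positive limit probability, which gives (i). Claim (ii) follows from the definitions of clusters and attachment. For (iii) and (v), condition in $G_\nu$ on the nodes of the $A$-vertices in question. The other nodes are independent, so by Hoeffding's inequality a deviation of any fixed positive proportion has probability exponentially small in $m$. There are polynomially many choices of the $A$-vertices. We pass to the limit in $\nu$ and apply the Borel--Cantelli lemma.

All but $o(n)$ nodes satisfy the degree conditions of Lemma~\ref{robust}. Divide the indices other than $i,j$ into blocks of size $\ell$. We see that $i,j\leq m$ lie in the same cluster and are not joined there by a directed path with probability at most $(1-c)^{\lfloor(m-2)/\ell\rfloor}$. This gives (iv) in the same way.

For (vi), fix $i\in J$. The record on $X\cup(J\setminus\{i\})\cup\{j\}$ takes at most $h$ values as $j$ varies, where $h$ is finite. Among any $m$ indices $j\notin J\setminus\{i\}$, at most $h$ have a value which is not repeated. By symmetry, $i$ is such an index with probability at most $h/m$. So almost surely some $j\notin J$ can replace $i$. This holds for all $J$ and $i$. We obtain the sets $S_i$ by adding such indices one at a time, each time including in $J$ all indices chosen so far.
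\end{proof}

We fix $\Gamma$ with these properties. The elements of $S_i$ are called \emph{copies} of $i$, and a choice of one copy of each $i\in J$ is a \emph{transversal}. We speak similarly of copies of vertices and edges. The copies of a diagonal edge are diagonal, whereas any copies of the two ends of a non-diagonal edge are adjacent. A special vertex is its own only copy.

\begin{lemma}\label{sparse}
A cycle in $\Gamma$ is admissible if only finitely many vertices $b_i$ have three or more neighbours on it.
\end{lemma}

\begin{proof}
If its size is $r$, then $r\alpha\leq2$ by (iii), so $r\leq k+1$. Now apply (v).
\end{proof}

By a \emph{matching of $\Gamma$} we mean a perfect matching which differs from $M$ in finitely many edges. Two matchings are \emph{equivalent} if they are related by finitely many flips along admissible cycles.

\subsection{Accessible edges}
An edge between ordinary vertices is \emph{accessible} if it lies in a matching obtained from $M$ by flips along admissible cycles of ordinary vertices. A finite set of indices covering the edge and these cycles is a \emph{support} of the edge. The diagonal edges are accessible.

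\begin{lemma}\label{accessible}
All edges between ordinary vertices are accessible.
\end{lemma}

\begin{proof}
Suppose that an edge $a_zb_{z'}$ in a cluster $K$ is not accessible. For large $m$, let $I$ be the set of indices $i\leq m$ in $K$. By (iv), we can order $I$ so that $z$ comes first and every other index has an arc to an earlier one. For $i\in I$, let $f(i)$ be the first $j\in I$ such that $a_jb_i$ is an accessible edge. Then $f(i)$ is not later than $i$.

Define a new digraph $D_m$ on $I$, with an arc from $j$ to $j'\neq j$ if there is a non-diagonal edge $a_jb_i$ with $f(i)=j'$. It has no sinks: $z$ has an arc to $f(z')$, and every other index has an arc to an earlier one. Let $d_m=(\alpha+o(1))m$ be the least number of non-diagonal edges from a vertex $a_j$, $j\in I$, to $b_1,\dots,b_m$. The weights $y(j)=|f^{-1}(j)|/d_m$ make $D_m$ a weighted digraph, whose total weight tends to $\mu(K)/\alpha\leq(k+1)/2$.

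A directed cycle $j_1,\dots,j_r$ in $D_m$ gives a cycle
$$Q=b_{i_1}a_{j_1}b_{i_2}a_{j_2}\dots b_{i_r}a_{j_r}$$
in $\Gamma$ with $f(i_s)=j_s$. The edges $e_s=a_{j_s}b_{i_s}$ are accessible, and the other edges of $Q$ are non-diagonal. For some $s$ the index $j_{s+1}$ is later than $j_s$, and then the edge $a_{j_s}b_{i_{s+1}}$ is not accessible.

We can choose $Q$ admissible. This is clear if some $D_m$ has a directed cycle of length at most $k$. Otherwise, by Theorem~\ref{weighted} and Lemma~\ref{stable}, infinitely many $D_m$ have a directed cycle of length $k+1$ containing $f(i)$ for all but $o(m)$ indices $i\in I$. Being shortest, this cycle has no chords. If $f(i)=j_s$, then among the $A$-vertices of $Q$ only $a_{j_{s-1}}$ and $a_{j_s}$ can be joined to $b_i$ by non-diagonal edges. So $Q$ is admissible for large $m$ by (v).

Let $J$ be a common support of $e_1,\dots,e_r$. Take $r$ copies of each index in $J$ and distribute them among disjoint transversals $J_1,\dots,J_r$. Inside each $J_s$, perform flips which bring the copy of $e_s$ into the matching. Flips in different transversals do not interfere. The $r$ edges so obtained, together with copies of the non-diagonal edges of $Q$, form an alternating cycle. It is admissible, since its $A$-vertices are copies of those of $Q$ and lie in one transversal. Flipping it, we see that all its edges are accessible. The ends of the inaccessible edge $a_{j_s}b_{i_{s+1}}$ have different indices, so we may put $j_s$ itself into $J_s$ and $i_{s+1}$ itself into $J_{s+1}$. Then this edge lies on our cycle, a contradiction.
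\end{proof}

\subsection{Changing the ordinary edges}

\begin{lemma}\label{flexible}
If two matchings $N,N'$ of $\Gamma$ give the same partner to every special vertex, then they are equivalent.
\end{lemma}

\begin{proof}
Identify a matching with its indicator function, and an oriented cycle with the function equal to $1$ on its edges traversed from $A$ to $B$ and to $-1$ on its other edges. Then $N'-N$ is a sum of oriented cycles in the graph of ordinary vertices. A cycle which is not isometrically embedded in this graph is a sum of two shorter cycles. So
$$N'-N=Q_1+\dots+Q_h,$$
where the $Q_s$ are isometrically embedded. If a vertex has three neighbours on $Q_s$, then these are pairwise at distance $2$ along $Q_s$, and $Q_s$ has size $3\leq k$. Otherwise Lemma~\ref{sparse} applies. Thus all $Q_s$ are admissible.

Let $J$ be a common support of the edges of $Q_1,\dots,Q_h$ such that $N$ and $N'$ agree with $M$ outside $X\cup J$. For each pair $(s,e)$ with $e\in Q_s$, take a separate transversal, disjoint from $J$ and from the others, and bring the copy of $e$ into the matching by flips inside it. These flips turn $N,N'$ into equivalent matchings $\widehat N,\widehat N'$ with the same difference. Let $H$ be the graph induced on $X\cup J$, and let $\widehat H$ be formed by all the copies of its vertices and edges. The \emph{type} of a perfect matching of $\widehat H$ is the function counting its copies of each edge of $H$.

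Perfect matchings of $\widehat H$ of the same type are equivalent. Indeed, if $i',i''$ are copies of the same index and exactly one of their diagonal edges is used, then exchanging $i'$ and $i''$ is a flip of size $3$. So we may assume that the two matchings use the same diagonal edges. They then differ by a permutation of the remaining vertices which permutes the copies of each vertex. This is a product of transpositions of two copies, and each transposition is a flip of size $2$.

Suppose that a perfect matching of $\widehat H$ has type $\tau$, positive on the edges of $Q_s$. We claim that it is equivalent to one of type $\tau+Q_s$. Select in it a copy of each edge on which $Q_s=-1$. If $Q_s=1$ on a diagonal edge $a_ib_i$, then the selected edges contain copies $a_{i'}$ and $b_{i''}$ of its ends. When $i'\neq i''$, exchange the partners of $b_{i'}$ and $b_{i''}$ by a flip of size $2$, and select the new edge at $b_{i'}$ instead of the edge at $b_{i''}$. After this the selected edges lie on an alternating copy of $Q_s$, which is admissible. Flipping it proves the claim.

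By the construction of $\widehat N$, we can apply the claim to $Q_1,\dots,Q_h$ in turn. We arrive at the type of $\widehat N'$.
\end{proof}

\section{Connectivity of the switch graph}\label{final}

\subsection{Realizations of states}
We keep the notation of Sections~\ref{network} and~\ref{sample} and consider states $\sigma$ which agree with $M$ outside $X$. A set of disjoint edges of $\Gamma$ is \emph{compatible} with $\sigma$ if it joins each special vertex $v$ that it covers to $\sigma(v)$ when this is a vertex, and to an ordinary vertex in $\sigma(v)$ when this is a cluster. A compatible matching of $\Gamma$ is a \emph{realization} of $\sigma$.

Let $\Gamma^K$ be the graph of ordinary vertices in a cluster $K$. By (iv) and (vi), any two indices in $K$ are joined by a directed path whose interior avoids a given finite set, and every vertex of $\Gamma^K$ has infinitely many neighbours in $\Gamma^K$. Hence $\Gamma^K$ remains connected after the removal of finitely many vertices.

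\begin{lemma}\label{extend}
Every finite set of disjoint edges compatible with $\sigma$ extends to a realization of $\sigma$.
\end{lemma}

\begin{proof}
By (ii), we can enlarge the set so that it covers all special vertices. Add all diagonal edges disjoint from it. Since $\sigma$ is balanced at the clusters, each $\Gamma^K$ has the same finite number of uncovered $A$-vertices and $B$-vertices. Pair them off. For each pair $a_i,b_j$, take a directed path from $i$ to $j$ whose interior indices have not been used, and augment the matching along it.
\end{proof}

\begin{lemma}\label{unique}
All realizations of $\sigma$ are equivalent.
\end{lemma}

\begin{proof}
Let $N$ be a realization in which a special vertex $v$ has a partner $w\in\Gamma^K$. Let $\Gamma'$ be obtained from $\Gamma^K$ by removing the partners of the other special vertices. We show that, within the equivalence class of $N$, we can replace $w$ by any other neighbour $w'\in\Gamma'$ of $v$ while keeping the partners of the other special vertices. The lemma then follows from Lemma~\ref{flexible}, since in any two realizations we can move the partners, one at a time, to the same unused vertices.

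We use induction on the distance from $w$ to $w'$ in $\Gamma'$. A shortest path $P$ between them forms a cycle with $v$. No vertex of $\Gamma'$ has three neighbours on $P$. If a $B$-vertex $w''$ of $\Gamma'$ is adjacent to $v$ and to two vertices of $P$, then $w''$ is closer to both $w$ and $w'$ than they are to each other, and we apply the induction hypothesis twice. Otherwise the cycle is admissible by Lemma~\ref{sparse}. Take every second edge of this cycle, starting with $vw$, and the edges of $N$ at the other special vertices. By Lemmas~\ref{extend} and~\ref{flexible}, they lie in a realization equivalent to $N$. It remains to flip the cycle.
\end{proof}

\begin{lemma}\label{realize}
If $\sigma$ and $\sigma'$ differ by a lean cycle $Z$, then their realizations are equivalent.
\end{lemma}

\begin{proof}
For each cluster $K$ on $Z$, with neighbours $v,v'$ on $Z$, replace the segment $vKv'$ by a shortest path from $v$ to $v'$ with non-empty interior in $\Gamma^K$. We obtain a cycle $Q$ in $\Gamma$. Orient it as $Z$ is oriented in the residual digraph of $\sigma$. Its edges traversed from $B$ to $A$ are compatible with $\sigma$, so they lie in a realization of $\sigma$. Flipping $Q$ gives a realization of $\sigma'$. By Lemma~\ref{unique}, it suffices to check that $Q$ is admissible.

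Let $b_i$ belong to a cluster $K$ on $Z$. As $Z$ has no shortcuts, all neighbours of $b_i$ on $Q$ lie on the path chosen for $K$. This path is shortest, so there are at most two of them. If $b_i$ belongs to an outer cluster, then its neighbours on $Q$ are $A$-vertices of $Z$ attached to that cluster. So under condition (a) of Section~\ref{states} we can apply Lemma~\ref{sparse}. Under condition (b), let $r$ be the size of $Q$, let $h$ be the number of outer clusters, and let $q<2h$ be the number of $A$-vertices of $Z$ attached to them. Counting the edges from $Q$ to $b_1,\dots,b_m$ and letting $m\to\infty$, we get
$$r\alpha\leq2\sum_{K\in Z}\mu(K)+q\alpha<2\sum_{K\in Z}\mu(K)+2h\alpha\leq2.$$
Hence $r<2/\alpha\leq k+1$.
\end{proof}

\subsection{The main theorem}

\begin{theor}\label{main}
For every $k\geq2$ there are $n_0$ and $c$ with the following property. Let $G$ be a bipartite graph with $n\geq n_0$ vertices in each part which has a $d$-factor with $d>2n/(k+1)$. Then every $(3k+5)$-switch in $G$ is a composition of at most $c$ $k$-switches. The graph $\HH_k(G)$ is connected and has diameter at most $2cn$.
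\end{theor}

\begin{proof}
The second claim follows from the first and Theorem~\ref{rough}, because $6n/d+2<3k+5$. For the first claim it suffices to consider flips along single cycles.

Suppose that the claim fails for some $k\geq3$. Then for every $\nu$ there is a graph $G_\nu$ with $n\geq\nu$, a $d$-factor $R$ with $d>2n/(k+1)$, a perfect matching $M$, and an alternating cycle $C$ of size at most $3k+5$, such that $M$ and $M\sd C$ are not related by $\nu$ or fewer $k$-switches. This remains true after deleting the edges outside $R\cup M\cup C$. We are now in the setting of Section~\ref{network}. By Theorem~\ref{lean} and Lemma~\ref{realize}, the matchings $M$ and $M\sd C$ of $\Gamma$ are related by a finite number $s$ of flips along admissible cycles. These cycles lie in some $\Gamma_m$, which occurs in almost all $G_\nu$. By Lemma~\ref{thin}, in almost all $G_\nu$ the matchings $M$ and $M\sd C$ are related by at most $4s$ $k$-switches. This is a contradiction.

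For $k=2$ we have $d>2n/3>n/2$. We apply the result for $k=3$ and then split the flips of size $3$ by Lemma~\ref{thin}.
\end{proof}

\subsection{The switch chain}
For $n\geq k$, a perfect matching has at most $n^k$ neighbours in $\HH_k(G)$. The \emph{$k$-switch chain} moves to each neighbour with probability $n^{-k}/2$ and otherwise stays in place. We use the following fact from \cite{JS}: a symmetric Markov chain on a finite set $\Omega$, with holding probabilities at least $1/2$ and conductance $\Phi>0$, has mixing time $O(\Phi^{-2}\log|\Omega|)$. The passage from bounded decompositions to rapid mixing is standard, compare \cite{KPS}, \cite{KL}.

\begin{corol}\label{mixing}
Under the assumptions of Theorem~\ref{main}, the $k$-switch chain converges to the uniform distribution with mixing time $n^{O(1)}$, where the exponent depends only on $k$.
\end{corol}

\begin{proof}
Let $\Omega$ be the set of perfect matchings. Section~\ref{unwinding} and Theorem~\ref{main} give a path in $\HH_k(G)$ for each pair $(M,M')$. If it passes through $N$, then $N$ differs in $O(1)$ edges from some $X_i$. So, given $N$, there are $n^{O(1)}$ choices for $X_i$. The multiset $M+M'-X_i$ consists of a matching missing at most two vertices and at most two further edges. By Lemma~\ref{augment} there are at most $n^{O(1)}|\Omega|$ choices for it. We recover $(M,M')$ from $M+M'$ and $X_i$ once we know which cycle is being unwound and which half of it lies in $M$. Thus at most $n^{O(1)}|\Omega|$ paths pass through $N$.

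If $S\subset\Omega$ and $|S|\leq|\Omega|/2$, then at least $|S||\Omega|/2$ paths leave $S$. Hence at least $n^{-O(1)}|S|$ edges leave $S$, and $\Phi\geq n^{-O(1)}$. Finally, $\log|\Omega|\leq n\log n$.
\end{proof}

\subsection{Remarks}
1. Suppose that $n$ is large and divisible by $k+1$. By Theorem~\ref{main} and Example~\ref{example}, the largest degree of a regular bipartite graph on $2n$ vertices with disconnected $k$-switch graph is exactly $2n/(k+1)$.

2. Sections~\ref{network} and~\ref{sample} use only the weak inequality $\alpha\geq2/(k+1)$. The strict inequality $d>2n/(k+1)$ is needed for Lemma~\ref{thin}.

3. For each $k\geq4$ the conjecture of \cite{KL} has at most finitely many counterexamples. Our proof gives no explicit bound on their size.

\begin{thebibliography}{ABCGZ}

\bibitem[ABCGZ]{ABCGZ} R. Aharoni, E. Berger, M. Chudnovsky, H. Guo, S. Zerbib, \emph{Non-uniform degrees and rainbow versions of the Caccetta--H\"aggkvist conjecture}, arXiv:2110.11183.

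\bibitem[CS]{CS} V. Chv\'atal, E. Szemer\'edi, \emph{Short cycles in directed graphs}, J. Combin. Theory Ser. B 35 (1983), 323--327.

\bibitem[DGH]{DGH} P. Diaconis, R. Graham, S. Holmes, \emph{Statistical problems involving permutations with restricted positions}, in: State of the Art in Probability and Statistics, IMS Lecture Notes Monogr. Ser. 36, 2001, 195--222.

\bibitem[DJ]{DJ} P. Diaconis, S. Janson, \emph{Graph limits and exchangeable random graphs}, Rend. Mat. Appl. 28 (2008), 33--61.

\bibitem[DJM]{DJM} M. Dyer, M. Jerrum, H. M\"uller, \emph{On the switch Markov chain for perfect matchings}, arXiv:1501.07725.

\bibitem[JS]{JS} M. Jerrum, A. Sinclair, \emph{Approximating the permanent}, SIAM J. Comput. 18 (1989), 1149--1178.

\bibitem[KL]{KL} R. J. Kang, C. Legrand-Duchesne, \emph{Dirac's theorem and the switch geometry of perfect matchings}, arXiv:2604.17911.

\bibitem[KPS]{KPS} P. Kleer, V. Patel, F. Stroh, \emph{Switch-based Markov chains for sampling Hamiltonian cycles in dense graphs}, arXiv:2011.09726.

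\bibitem[KLOS]{KLOS} D. K\"uhn, A. Lo, D. Osthus, K. Staden, \emph{The robust component structure of dense regular graphs and applications}, Proc. London Math. Soc. 110 (2015), 19--56.

\bibitem[Sh]{Sh} J. Shen, \emph{On the Caccetta--H\"aggkvist conjecture}, Graphs Combin. 18 (2002), 645--654.

\bibitem[So]{So} J. Soares, \emph{Maximum diameter of regular digraphs}, J. Graph Theory 16 (1992), 437--450.

\bibitem[Tu]{Tu} V. Turaev, \emph{Matching groups and gliding systems}, J. Geom. Phys. 81 (2014), 128--144.

\end{thebibliography}

\end{document}
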